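\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ham}{\operatorname{ham}}
\newcommand{\diag}{\operatorname{diag}}
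\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\begin{document}

\title{Sharp Lipschitz constants and concentration of Jacobians for deep random ReLU networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the order of the Lipschitz constant of a wide ReLU network $f:\R^d\to\R$ with $L$ hidden layers of width $N$, Gaussian weights with He scaling, and arbitrary symmetric biases. Earlier upper and lower bounds differed by factors growing with the width or the depth. For $d\ge2$ and $N\ge CdL\log(eL)$, we show that the $\ell^p$-Lipschitz constant has order $\max\{d^{1/2},d^{1-1/p}\}\sqrt{\log(eL)}$ for every $p\in[1,\infty]$, and we give the corresponding result for every norm on $\R^d$. In the \textit{ultra-wide regime} $N\ge CdL^7$, we also find the leading term: without biases, the Euclidean Lipschitz constant is $\sqrt{2(d-1)\log L}+O(\sqrt d)$. The proofs combine the concentration of empirical kernels around their infinite-width limits with the Hermite expansion of the limiting kernel. We also prove a weighted counting inequality for activation patterns, which gives an upper bound at every width and depth.
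\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Deep neural networks can be very sensitive to small changes of their input \cite{SZS14}. The standard worst-case measure of this sensitivity is the \textit{Lipschitz constant}, which also governs the trade-off between the size and the robustness of a model \cite{BS21}. It is NP-hard to compute for a given network \cite{VS18}, and the product of the spectral norms of the layers can overestimate it by a factor exponential in the depth.

We are interested in its value at random initialization. Let $\sigma(z)=\max\{z,0\}$ act entrywise, and define $f:\R^d\to\R$ by
\begin{equation}\label{eq:net}
\h_0(\x)=\x,\qquad \z_l(\x)=W_l\h_{l-1}(\x)+\vb_l,\qquad \h_l(\x)=\sigma(\z_l(\x)),\qquad f(\x)=\va^\top\h_L(\x),
\end{equation}
where $1\le l\le L$, $W_1\in\R^{N\times d}$, $W_2,\dots,W_L\in\R^{N\times N}$ and $\vb_l,\va\in\R^N$. The weights are Gaussian with the scaling of \cite{HZRS15}. For a wide network, the gradient at one fixed input then has length about $\sqrt d$. The problem is to decide how much longer the gradient is at the worst input, and how this depends on $N$ and $L$.

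We show that the loss is a factor of order $\sqrt{\log(eL)}$. It does not depend on the width or on the biases once $N\ge CdL\log(eL)$. The same order is attained by the derivative in any single prescribed direction, so the answer extends to all norms on the input space. For wider networks we obtain the leading constant as well.

\subsection{Lipschitz constants of random neural networks}
Upper bounds for deep random ReLU networks appear as tools in \cite{BGW21,NMM21}. Geuchen, St\"oger, Telaar and Voigtlaender \cite{GSTV} studied the problem for its own sake. They found the order $\sqrt d$ for one hidden layer. For fixed depth and large width, their bounds differ by a factor logarithmic in $N$. The closest work to ours is by Dirksen, Finke, Geuchen, St\"oger and Voigtlaender \cite{DFG}, who treated all $\ell^p$ norms and identified the scales $\sqrt d$ for $p<2$ and $d^{1-1/p}$ for $p\ge2$. For wide networks with symmetric biases, their bounds agree up to a factor logarithmic in the width and linear in the depth. More is known without biases, but to our knowledge a gap growing with the depth remained there too, and no lower bound that grows with $L$ was available. Derivative bounds for random tanh networks were recently given in \cite{DFZ26}.

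\subsection{Activation patterns and products of random matrices}
At a fixed input, the Jacobian of \eqref{eq:net} behaves like a product of Gaussian matrices and independent Bernoulli masks \cite{HN20}. To pass to the worst input, one has to account for all activation patterns. The usual deterministic bound on their number is exponential in $dL$, and a union bound with it costs a factor $\sqrt L$. Hanin and Rolnick \cite{HR19} showed that the expected number of patterns per unit volume is much smaller. We need a count on the whole space in which each pattern is weighted by a function of its gradient. We obtain it from a sign symmetry, in the manner of Wendel \cite{Wen62} and Cover \cite{Cov65}.

Several other devices that we use have a history in this subject. Union bounds over the linear pieces of the preceding layers and the matrix \eqref{eq:Q} appear in \cite{HV18}. Jacobians at nearby inputs are compared through the number of switched neurons in \cite{ALS19,BBC21,DFG}, and martingales indexed by the layers are used in \cite{BGW21}.

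\subsection{Empirical kernels and their infinite-width limits}
Given the hidden layers, $f$ is a Gaussian process. Its covariance is the empirical \textit{conjugate kernel} $\langle\h_L(\x),\h_L(\y)\rangle$, whose infinite-width limit is explicit \cite{CS09,DFS16}. A related method is that of Wang and Zhu \cite{WZ24} for two-layer networks, which builds on \cite{FW20} and has two steps. First, when the width is much larger than the number of inputs, the empirical kernels formed from $\sigma$ and $\sigma'$ are close to their expectations in the spectral norm. Second, in the Hermite expansion of the expected kernel, the terms of high degree act as a multiple of the identity on nearly orthogonal inputs.

In the ultra-wide regime, we take two similar steps for the derivative of a deep network, with two differences. Our sets of inputs are exponentially large in $d$, or infinite, so we establish concentration on many subspaces of dimension $O(d)$ at once. Moreover, depth takes over the role of orthogonality. After $L$ layers, the Hermite terms that carry the derivative have degree at least of order $L^2$. Hence the kernel of the derivative is entrywise close to the identity on suitable inputs at mutual distance only slightly above $1/L$. There are almost $L^{d-1}$ such inputs, and the maximum of that many independent Gaussians is about $\sqrt{2(d-1)\log L}$.

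\subsection{Preliminaries}

\subsubsection*{Notations}
Vectors are written in boldface. We use $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\hat\x=\x/\|\x\|$. The letters $C,c$ denote positive absolute constants that may change from line to line, and $C_0$ is a sufficiently large absolute constant. We write $\xi$ for a standard Gaussian variable. Throughout the paper $d\ge2$, and
\begin{equation}\label{eq:param}
\lambda:=\log(eL),\qquad H:=d\log\left(e+eNL/d\right).
\end{equation}
The activation pattern at $\x$ is $D(\x)=(D_1(\x),\dots,D_L(\x))$. Its components and the Jacobians are
\[
D_l(\x):=\diag\big(\one\{z_{l,i}(\x)>0\}\big)_{i\le N},\qquad J_l(\x):=D_l(\x)W_l\cdots D_1(\x)W_1,\qquad J_0(\x):=\Id.
\]

The following assumption is in force in all statements.

\begin{assumption}\label{assump}
All entries of $W_1,\dots,W_L$, $\vb_1,\dots,\vb_L$ and $\va$ are independent. The entries of $W_l$ have law $\N(0,2/N)$ and those of $\va$ have law $\N(0,1)$. Each bias $b_{l,i}$ has the same law as $-b_{l,i}$.
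\end{assumption}

The biases need not be identically distributed or have any moments. We call the network \textit{bias-free} if they all vanish.

\begin{definition}
For a norm $\|\cdot\|_X$ on $\R^d$ and $\vv\in\Sp$, let
\[
\Lip_X(f):=\sup_{\x\ne\y}\frac{|f(\x)-f(\y)|}{\|\x-\y\|_X},\qquad R_X:=\max_{\x\neq0}\frac{\|\x\|}{\|\x\|_X},\qquad \Lambda_{\vv}(f):=\sup_{\x,\,s\neq0}\frac{|f(\x+s\vv)-f(\x)|}{|s|}.
\]
We write $\Lip(f)$ for the Euclidean Lipschitz constant.
\end{definition}

For the $\ell^p$ norm, $R_X=\max\{1,d^{1/2-1/p}\}$. Let $f_0$ be the bias-free network with the same weights as $f$. Since $f_0(\x)=\lim_{r\to\infty}f(r\x)/r$, we have $\Lambda_{\vv}(f_0)\le\Lambda_{\vv}(f)$. Therefore, if $\vv\in\Sp$ attains the maximum in $R_X$, then
\begin{equation}\label{eq:sandwich}
\Lambda_{\vv}(f_0)\le \frac{\Lip_X(f)}{R_X}\le\Lip(f).
\end{equation}

\section{Main results}\label{sec:main}

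\subsection{Order of the Lipschitz constant}
We begin with matching bounds for wide networks of any depth.

\begin{theorem}[Order of the Lipschitz constant]\label{thm:order}
Suppose that Assumption \ref{assump} holds and $N\ge C_0dL\log(eL)$. For any fixed norm $\|\cdot\|_X$ on $\R^d$, with probability at least $1-C(eL)^{-cd}$,
\begin{equation}\label{eq:order}
c\,R_X\sqrt{d\log(eL)}\le\Lip_X(f)\le C\,R_X\sqrt{d\log(eL)}.
\end{equation}
The same bounds hold for $\E\Lip_X(f)$. In particular, for every $p\in[1,\infty]$, the $\ell^p$-Lipschitz constant has order $\max\{d^{1/2},d^{1-1/p}\}\sqrt{\log(eL)}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:order} closes the gaps left in \cite{GSTV,DFG} for wide networks. The lower bound shows that no estimate independent of the depth is possible. The upper bound removes the dependence on the width and the polynomial dependence on the depth for all symmetric biases. We claim no priority for the order of the upper bound in the special case of very wide bias-free networks; see \cite{DFG}. The condition $d\ge2$ is needed, since a bias-free network on $\R$ has only two slopes.
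\end{remark}

\subsection{The leading term for ultra-wide networks}
Set $d_*=d-1$ if the network is bias-free, and $d_*=d$ otherwise.

\begin{theorem}[Leading term]\label{thm:sharp}
Suppose that Assumption \ref{assump} holds and $N\ge C_0dL^7$. For any fixed norm $\|\cdot\|_X$ on $\R^d$ and $0<t\le d\log(eL)$, with probability at least $1-Ce^{-t}$,
\begin{equation}\label{eq:sharp}
\sqrt{2(d-1)\log L}-C\sqrt{d+t}\le\frac{\Lip_X(f)}{R_X}\le\sqrt{2d_*\log L}+C\sqrt{d+t}.
\end{equation}
\end{theorem}

For bias-free networks, taking $t=\sqrt{\log L}$ gives
\[
\frac{\Lip_X(f)}{R_X\sqrt{2(d-1)\log L}}\xrightarrow{\ \P\ }1\qquad\text{as }L\to\infty,
\]
uniformly in $d\ge2$, in $N\ge C_0dL^7$ and in the norm. If $d\to\infty$ as well, this limit holds for all symmetric biases. For fixed $d$, both ends of \eqref{eq:sharp} can occur; see Remark \ref{rem:bias}.

\subsection{An upper bound for every width}
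Our last estimate needs no relation between $d$, $N$ and $L$.

\begin{theorem}\label{thm:general}
Suppose that Assumption \ref{assump} holds, and let $H$ be given by \eqref{eq:param}. For every $t>0$, with probability at least $1-2e^{-t}$,
\begin{equation}\label{eq:general}
\Lip(f)\le\left(\sqrt d+\sqrt{2(H+t)}\right)\exp\left(C\sqrt{\frac{L(H+t)}{N}}\right).
\end{equation}
\end{theorem}

\begin{remark}
For $N\ge d$ and $t\le d$, the last factor is at most $\exp(C\sqrt{L\log(eL)})$. Thus the growth in depth is subexponential even when the width equals the input dimension. We do not determine the true order for $N\ll dL\log(eL)$, and we do not claim that the width conditions in Theorems \ref{thm:order} and \ref{thm:sharp} are optimal.
\end{remark}

\subsubsection*{Organization of the paper}
Section \ref{sec:count} contains the counting inequality and the proof of Theorem \ref{thm:general}. In Section \ref{sec:jac}, we control the Jacobians of an ultra-wide network at all inputs and bound their metric entropy. Section \ref{sec:kernel} studies the conjugate kernel and shows that derivatives at separated inputs decorrelate. Theorems \ref{thm:order} and \ref{thm:sharp} are proved in Section \ref{sec:proofs}. Standard facts are collected in Appendix \ref{app}.

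\section{A counting inequality for activation patterns}\label{sec:count}

A \textit{mask} is a tuple $D=(D_1,\dots,D_L)$ of diagonal $N\times N$ matrices with entries in $\{0,1\}$. Freezing the states of the neurons according to $D$ gives the affine maps
\[
\h_0^D(\x)=\x,\qquad \z_l^D(\x)=W_l\h^D_{l-1}(\x)+\vb_l,\qquad \h_l^D(\x)=D_l\z_l^D(\x).
\]
Put $J_l^D=D_lW_l\cdots D_1W_1$, $J_0^D=\Id$ and $\g^D=(J_L^D)^\top\va$. When $D=D(\x)$, these maps agree with \eqref{eq:net} at $\x$.

\begin{definition}
A mask $D$ is \textit{realized} at $\x$ if $z^D_{l,i}(\x)>0$ whenever $(D_l)_{ii}=1$, and $z^D_{l,i}(\x)<0$ whenever $(D_l)_{ii}=0$. Let $\cR(V)$ be the set of masks realized at some point of $V\subset\R^d$, and let $\cR=\cR(\R^d)$.
\end{definition}

Equivalently, $D=D(\x)$ and no pre-activation $z_{l,i}(\x)$ vanishes. The set of points at which a given mask is realized is open and convex.

\begin{theorem}\label{thm:count}
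Let $V\subset\R^d$ be a deterministic subspace of dimension $m$, and let $F:\R^d\to[0,\infty)$ be measurable. If $B$ is a uniformly random mask independent of the network, then
\[
\E\sum_{D\in\cR(V)}F(\g^D)\le\sum_{i=0}^m\binom{NL}{i}\cdot\E F(\g^B).
\]
In particular, $\E|\cR|\le e^H$, and $\E|\cR(V)|\le NL+1$ when $V$ is a line.
\end{theorem}

\begin{proof}
Fix a mask $D$. For diagonal sign matrices $S_1,\dots,S_L$ and $S_0=\Id$, consider the substitution
\[
W_l\mapsto S_lW_lS_{l-1},\qquad \vb_l\mapsto S_l\vb_l,\qquad \va\mapsto S_L\va .
\]
It preserves the law of the parameters. By induction on $l$, it replaces $\z_l^D$, $\h_l^D$ and $J_l^D$ by $S_l\z_l^D$, $S_l\h_l^D$ and $S_lJ_l^D$. Hence it leaves $\g^D$ unchanged.

After the substitution, $D\in\cR(V)$ holds exactly when the $NL$ original affine functions $z^D_{l,i}$ take the signs $(S_l)_{ii}(2(D_l)_{ii}-1)$ at some point of $V$. By Lemma \ref{lem:arr}, this happens for at most $M=\sum_{i\le m}\binom{NL}{i}$ of the $2^{NL}$ substitutions. Averaging over them gives
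\[
\E\left[\one\{D\in\cR(V)\}F(\g^D)\right]\le M2^{-NL}\,\E F(\g^D).
\]
It remains to sum over $D$. The last assertions are the case $F=1$.
\end{proof}

\begin{lemma}\label{lem:lip}
Almost surely, $\Lip(f)\le\max_{D\in\cR}\|\g^D\|$, where an empty maximum is zero. Moreover, the Lipschitz constant of $\h_l$ is at most $\sup_{\x\ne0}\|J_l(\x)\|$.
\end{lemma}

\begin{proof}
Remove from $\R^d$ the zero sets of all functions $z_{l,i}^D$ that are not identically zero. What remains is the complement of finitely many hyperplanes. On each of its components, every $z^D_{l,i}$ has a constant sign in $\{-1,0,1\}$. By induction over the layers, $D(\x)$ is equal to one mask $D$ on the component. There $\h_l$ is affine with linear part $J_l^D$, and $f$ has gradient $\g^D$. By continuity, the Lipschitz constants are bounded by the largest norms of these linear parts.

If such a mask $D$ is not realized, then some $z^D_{l,i}$ vanishes identically. The $i$-th row of $W_l$ has a density and is independent of $J_{l-1}^D$, so almost surely this forces $J^D_{l-1}=0$, and hence $\g^D=0$.
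\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\q$ is independent of $W_l$, then given $\q$, the vector $W_l^\top\q$ has law $\N(0,2\|\q\|^2N^{-1}\Id)$. Applying this for $l=L,\dots,1$ shows that
\[
\|\g^B\|^2\overset{\mathrm{law}}{=}\chi_d^2\prod_{l=1}^LY_l,\qquad Y_l=\frac1N\sum_{i=1}^N2\delta_{l,i}\xi_{l,i}^2,
\]
where the $\delta_{l,i}$ are uniform on $\{0,1\}$, the $\xi_{l,i}$ are standard Gaussian, and all variables are independent. The $NL$ variables $2\delta_{l,i}\xi_{l,i}^2$ have mean one. By Lemma \ref{lem:bern}, with probability at least $1-e^{-s}$,
\[
\Big(\prod_{l=1}^LY_l\Big)^{1/L}\le\frac1L\sum_{l=1}^LY_l\le1+C\sqrt{\frac{s}{NL}}+C\frac{s}{NL}\le\exp\Big(C'\sqrt{\frac{s}{NL}}\Big).
\]
Also $\chi_d\le\sqrt d+\sqrt{2s}$ with probability at least $1-e^{-s}$. Take $s=H+t$, and let $F(\g)$ indicate that $\|\g\|$ exceeds the right-hand side of \eqref{eq:general}. By Theorem \ref{thm:count}, the expected number of masks $D\in\cR$ with $F(\g^D)=1$ is at most $e^H\cdot2e^{-s}=2e^{-t}$. Lemma \ref{lem:lip} completes the proof.
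\end{proof}

\section{Uniform concentration for the Jacobians}\label{sec:jac}

Theorem \ref{thm:general} loses a factor when $N$ is very large, because it does not use that most pairs of neighbouring patterns have almost the same Jacobian. In this section we assume $N\ge C_0dL^7$ and set
\[
n:=N/d,\qquad T:=dL\log(en),\qquad \omega:=n^{-2/5},\qquad \psi(s):=s\log(e/s).
\]
The function $\psi$ is increasing and concave on $[0,1]$, with $\psi(0)=0$. Since $L\le n^{1/7}$,
\begin{equation}\label{eq:omega}
L^2\omega\le n^{-1/10}\le C_0^{-1/10}.
\end{equation}
We start with one layer acting on a fixed subspace. Let $P_S$ denote the projection onto the coordinates in $S$.

\begin{lemma}\label{lem:layer}
Let $(W,\vb)=(W_l,\vb_l)$, and let $E$ be a deterministic subspace of the domain of $W$ with $\dim E\le4d$. Write $D_{\h}=\diag(\one\{W\h+\vb>0\})$. With probability at least $1-2e^{-4T}$, for all $\h,\h',\vu\in E$ with $\h\ne0$ and all $S\subset\{1,\dots,N\}$,
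\begin{align}
\|P_SW\vu\|^2&\le C\big(\psi(|S|/N)+\omega\big)\|\vu\|^2,\label{eq:sparse}\\
\|D_{\h}W\vu\|^2&\le(1+C\omega)\|\vu\|^2,\label{eq:gate}\\
\|\sigma(W\h+\vb)\|^2&\ge(1-C\omega)\|\h\|^2,\label{eq:norm}\\
N^{-1}\|D_{\h}-D_{\h'}\|_F^2&\le C\|\h-\h'\|/\|\h\|+C\omega.\label{eq:flip}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta=\sqrt{T/N}\le n^{-3/7}\sqrt{\log(en)}$, so that $\eta\le\psi(\eta)\le C\omega$.

For $|S|=s\ge1$, the restriction of $\sqrt{N/2}\,P_SW$ to $E$ is a standard Gaussian matrix with $s$ rows and at most $4d$ columns. By Lemma \ref{lem:gauss}(3), its squared norm is at most $C(s\log(eN/s)+T)$, except with probability $\exp(-2s\log(eN/s)-4T)$. A union bound over $S$ gives \eqref{eq:sparse} with probability at least $1-e^{-4T}$.

Let $\w_i$ be the orthogonal projection onto $E$ of the $i$-th row of $W$. The points $(\w_i,b_i)\in E\times\R$ are independent. Let $\mathcal C$ be the class of intersections of two open or closed affine half-spaces of $E\times\R$. A half-space has at most $6d$ parameters, so by Lemma \ref{lem:arr} the class $\mathcal C$ cuts out at most $4(en)^{12d}$ subsets of any $N$ points. By Lemma \ref{lem:vc}, with probability at least $1-e^{-4T}$,
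\begin{equation}\label{eq:vc}
\sup_{A\in\mathcal C}\Big|\sum_{i=1}^N\big(\one\{(\w_i,b_i)\in A\}-\P((\w_i,b_i)\in A)\big)\Big|\le C\eta N.
\end{equation}
We deduce the other three estimates from \eqref{eq:sparse} and \eqref{eq:vc}. Put $\tau_0=\sqrt{2\log(1/\eta)}$. Then
\[
\P(|\xi|>\tau_0)\le2\eta,\qquad 1-4\eta\le\int_0^{\tau_0}2\tau\,\P(|\xi|>\tau)\,d\tau\le1,\qquad \eta\tau_0^2\le C\omega .
\]

\textbf{(1) Proof of \eqref{eq:gate}.} Let $\vu\neq0$ and $s^2=2\|\vu\|^2/N$. The pair $(\w_i,b_i)$ is symmetric, and $\w_i^\top\h+b_i\ne0$ almost surely. Hence
\[
\P\big(\w_i^\top\h+b_i>0,\ |\w_i^\top\vu|>\tau s\big)=\tfrac12\P(|\xi|>\tau).
\]
This event is a disjoint union of two members of $\mathcal C$. Integrating \eqref{eq:vc} against $2\tau\,d\tau$ on $[0,\tau_0]$ gives
\[
\sum_{i=1}^N(D_{\h})_{ii}\min\{(\w_i^\top\vu)^2,\tau_0^2s^2\}\le Ns^2\left(\tfrac12+C\eta\tau_0^2\right)\le(1+C\omega)\|\vu\|^2 .
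\]
By \eqref{eq:vc}, at most $C\eta N$ indices satisfy $|\w_i^\top\vu|>\tau_0s$. By \eqref{eq:sparse}, they contribute at most $C\omega\|\vu\|^2$.

\textbf{(2) Proof of \eqref{eq:norm}.} Now let $s^2=2\|\h\|^2/N$. Among intervals of a given length, the centered one has the largest Gaussian measure. Together with symmetry, this yields
\[
\P(\w_i^\top\h+b_i>\tau s)=\tfrac12\P(|\w_i^\top\h+b_i|>\tau s)\ge\tfrac12\P(|\xi|>\tau).
\]
The same integration gives $\|\sigma(W\h+\vb)\|^2\ge Ns^2(\frac12-2\eta-C\eta\tau_0^2)$.

\textbf{(3) Proof of \eqref{eq:flip}.} We may assume $r=\|\h-\h'\|/\|\h\|\le1/2$. Condition on $b_i$ and divide by $\sqrt{2/N}\|\h\|$. The two pre-activations become $\xi+\beta$ and $\tau\xi+\xi'+\beta$, where $\beta$ is fixed, $|\tau-1|\le r$, and $\xi'$ is an independent centered Gaussian with variance at most $r^2$. The two states differ only if $\xi$ lies between $-\beta$ and $-(\beta+\xi')/\tau$. If $\Phi$ is the standard Gaussian distribution function, the probability of this is at most
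\[
|\Phi(\beta)-\Phi(\beta/\tau)|+\E|\xi'|/\tau\le|\log\tau|\sup_z|z|\Phi'(z)+2r\le Cr.
\]
The event that the states differ is a disjoint union of two members of $\mathcal C$, so \eqref{eq:vc} applies.
\end{proof}

We measure the distance between two patterns by
\[
\ham(\x,\y):=\frac1N\sum_{l=1}^L\|D_l(\x)-D_l(\y)\|_F^2\in[0,L].
\]

\begin{prop}\label{prop:jac}
There is an event $\cE$, depending only on the hidden layers, with $\P(\cE)\ge1-2e^{-T}$, on which the following hold for all $\x,\y\ne0$ and $0\le l\le L$:
\begin{align}
&\|\h_l(\x)\|\ge\|\x\|/2,\qquad \|J_l(\x)\|\le1+1/L,\label{eq:J1}\\
&\ham(\x,\y)\le CL\big(\|\x-\y\|/\|\x\|+\omega\big),\label{eq:J2}\\
&\|J_L(\x)-J_L(\y)\|^2\le CL\big(\psi(\ham(\x,\y)/L)+\omega\big).\label{eq:J3}
\end{align}
\end{prop}

\begin{proof}
Condition on the first $l-1$ layers. Applying Lemma \ref{lem:arr} once per layer shows that $(D_1(\x),\dots,D_{l-1}(\x))$ takes at most $(en)^{d(l-1)}\le e^T$ values. For two such values $D,D'$, let $E$ be the linear span of the ranges of $\h_{l-1}^D$ and $\h_{l-1}^{D'}$. It has dimension at most $2d+2$ and contains the ranges of $J^D_{l-1}$ and $J^{D'}_{l-1}$. Let $\cE$ be the event that Lemma \ref{lem:layer} holds for all these subspaces and all $l$. Then $\P(\cE^c)\le 2Le^{-2T}\le2e^{-T}$.

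On $\cE$, induction with \eqref{eq:norm} and \eqref{eq:gate} gives
\[
\|\h_l(\x)\|^2\ge(1-C\omega)^l\|\x\|^2,\qquad \|J_l(\x)\|^2\le(1+C\omega)^l .
\]
By \eqref{eq:omega}, this proves \eqref{eq:J1}. Lemma \ref{lem:lip} now shows that every $\h_l$ is $2$-Lipschitz, and \eqref{eq:J2} follows by summing \eqref{eq:flip} over the layers.

For \eqref{eq:J3}, fix $\vv\in\Sp$ and write $\vu_l=J_l(\x)\vv$ and $\vu_l'=J_l(\y)\vv$. Let $S_l$ be the set of indices where $D_l(\x)$ and $D_l(\y)$ differ. Outside $S_l$, the vector $\vu_l-\vu'_l$ agrees with $D_l(\x)W_l(\vu_{l-1}-\vu'_{l-1})$. On $S_l$, each of its entries is the corresponding entry of $W_l\vu_{l-1}$ or of $-W_l\vu'_{l-1}$. Thus \eqref{eq:gate}, \eqref{eq:sparse} and \eqref{eq:J1} imply
\[
\|\vu_l-\vu_l'\|^2\le(1+C\omega)\|\vu_{l-1}-\vu'_{l-1}\|^2+C\big(\psi(|S_l|/N)+\omega\big).
\]
We iterate from $\vu_0=\vu_0'$, and use $(1+C\omega)^L\le2$ and the concavity of $\psi$.
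\end{proof}

Estimate \eqref{eq:J2} handles changes in the direction of the input. In the presence of biases, the pattern also depends on $\|\x\|$, possibly over arbitrarily many scales. The counting inequality controls this dependence.

\begin{lemma}\label{lem:ray}
Fix $\vu\in\Sp$ and let $M_{\vu}=|\cR(\R\vu)|$. Then $\E M_{\vu}\le2NL$. Almost surely on $\cE$, for every $\mu>0$, the ray $\{r\vu:r>0\}$ contains a set of at most $1+M_{\vu}/(\mu N)$ points such that every point of the ray is within $\ham$-distance $\mu$ of this set.
\end{lemma}

\begin{proof}
The first claim is part of Theorem \ref{thm:count}. Almost surely, the following hold for all masks $D$.
\begin{enumerate}
\item If $r\mapsto\h^D_{l-1}(r\vu)$ is not identically zero, then $r\mapsto z^D_{l,i}(r\vu)$ has at most one root.
\item If $(l,i)\ne(l',i')$, there is no $r$ such that $z^D_{l,i}(r\vu)=z^D_{l',i'}(r\vu)=0$ while $\h^D_{l-1}(r\vu)$ and $\h^D_{l'-1}(r\vu)$ are both nonzero.
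\end{enumerate}
For (1), the vector $\h^D_{l-1}(r\vu)$ is nonzero at $r=0$ or at $r=1$. Given the earlier layers, the affine function $z^D_{l,i}(r\vu)$ has a density at that point, so it is not identically zero. For (2), assume $l\le l'$ and condition on everything except the $i'$-th row of $W_{l'}$. This determines the functions $z^D_{l,i}$ and $\h^D_{l'-1}$. By (1) there is at most one candidate for $r$, and at this candidate $z^D_{l',i'}(r\vu)$ has a conditional density.

On $\cE$, no $\h_l$ vanishes on the ray. Apply (1) and (2) with $D=D(r\vu)$. We find that only finitely many points of the ray have a vanishing pre-activation, and that each of them has exactly one. These points cut the ray into open intervals, and one mask is realized on each interval. By convexity, different intervals carry different masks, so there are at most $M_{\vu}$ intervals. By continuity, the masks on adjacent intervals differ in exactly one neuron, and the pattern at the point between them is one of these two masks. Split the intervals into consecutive groups of $\lceil\mu N\rceil$, the last group possibly smaller, and choose one point from each group.
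\end{proof}

We can now bound the entropy of the set $\cT:=\{J_L^D\vv:D\in\cR,\ \vv\in\Sp\}$. For $t>0$ and integers $j\ge0$, put
\begin{equation}\label{eq:mj}
m_j:=t+d_*\log L+Cd(1+j+\log\lambda).
\end{equation}

\begin{lemma}\label{lem:entropy}
On $\cE$, outside an event of probability at most $2e^{-t}$ that depends only on the hidden layers, the following holds for all $j\ge0$. There is a set $\cT_j$ of at most $e^{m_j}$ vectors of norm at most $1+1/L$ such that every point of $\cT$ is within distance $C2^{-j}$ of $\cT_j$.
\end{lemma}

\begin{proof}
It suffices to find at most $e^{m_j}$ nonzero inputs $\y$ such that each $J^D_L$, $D\in\cR$, is within $C2^{-j}$ of some $J_L(\y)$. Indeed, we then apply these matrices to a $2^{-j}$-net of $\Sp$. By Lemma \ref{lem:net}, this only changes the constant in \eqref{eq:mj}, and \eqref{eq:J1} bounds the norms. Note that every $D\in\cR$ is realized at a nonzero point.

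Suppose first that $2^{-j}\ge n^{-1/30}$, and let $\mu=2^{-3j}/\lambda$. Then $\mu\ge L\omega$, by \eqref{eq:omega} and $\lambda\le L$. Let $\mathcal U_j$ be a deterministic $(\mu/L)$-net of $\Sp$ with at most $(12L/\mu)^{d-1}$ points. In the bias-free case the pattern is constant along rays, and our inputs are the points of $\mathcal U_j$. In general, we take the points from Lemma \ref{lem:ray} on all rays through $\mathcal U_j$. Their number is at most
\[
Z_j=\sum_{\vu\in\mathcal U_j}\Big(1+\frac{M_{\vu}}{\mu N}\Big),\qquad\text{where}\quad \E Z_j\le(12L/\mu)^d .
\]
By Markov's inequality, with probability at least $1-e^{-t}$ we have $Z_j\le2^{j+1}e^t(12L/\mu)^d$ for all these $j$. In both cases the number of inputs is at most $e^{m_j}$.

Given $\x\neq0$, choose $\vu\in\mathcal U_j$ closest to $\hat\x$. By \eqref{eq:J2}, $\ham(\x,\|\x\|\vu)\le C\mu$, so $\ham(\x,\y)\le C\mu$ for one of our inputs $\y$. Now \eqref{eq:J3} gives
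\[
\|J_L(\x)-J_L(\y)\|^2\le C\mu\log(eL/\mu)=C2^{-3j}\,\frac{\lambda+\log\lambda+3j\log2}{\lambda}\le C4^{-j}.
\]

If $2^{-j}<n^{-1/30}$, we take one input for each $D\in\cR$. By Theorem \ref{thm:count}, $|\cR|\le e^{H+t}$ with probability at least $1-e^{-t}$. For these $j$ we have $H\le Cd\log(en)\le Cd(1+j)$, which finishes the proof.
\end{proof}

\section{The conjugate kernel of a deep network}\label{sec:kernel}

In this section the network is bias-free. Let $\xi,\xi'$ be standard Gaussians with correlation $\rho=\cos\theta$, where $\theta\in[0,\pi]$. We recall from \cite{CS09,DFS16} that
\[
\kappa(\rho):=2\,\E[\sigma(\xi)\sigma(\xi')]=\frac{\sin\theta+(\pi-\theta)\cos\theta}{\pi}=\sum_{k\ge0}\zeta_k^2\rho^k,
\]
where the $\zeta_k$ are the coefficients of $\sqrt2\sigma$ in the orthonormal Hermite basis. We have $\kappa(1)=1$ and $\kappa'(\rho)=1-\theta/\pi\in[0,1]$. Let $\kappa_l$ be the $l$-fold iterate of $\kappa$. The infinite-width conjugate kernel is
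\[
K_l(\x,\y):=\|\x\|\|\y\|\,\kappa_l(\langle\hat\x,\hat\y\rangle).
\]
The rate $L^{-2}$ in the next proof is known \cite{HDR19}, as is the reading of $\kappa_L$ as a probability generating function \cite{LT22}.

\begin{lemma}\label{lem:kappa}
For $\rho\in[0,1]$ and $l\ge0$,
\begin{equation}\label{eq:near}
0\le\kappa_l(\rho)-\rho\le\tfrac13\,l\,(1-\rho)^{3/2}.
\end{equation}
If $\x,\y\neq0$, $\rho=\langle\hat\x,\hat\y\rangle\in[0,1)$ and $\vv\in\Sp$, then the mixed derivative in the direction $\vv$ satisfies
\begin{equation}\label{eq:far}
\left|\partial^{\x}_{\vv}\partial^{\y}_{\vv}K_L(\x,\y)\right|\le|\langle\vv,\hat\x\rangle\langle\vv,\hat\y\rangle|+\frac{C}{L^2(1-\rho)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\gamma_l=1-\kappa_l(\rho)\in[0,1]$. The formula for $\kappa'$ gives $\gamma_{l+1}=\gamma_l-\frac1\pi\int_0^{\gamma_l}\arccos(1-s)\,ds$. Since $\sqrt{2s}\le\arccos(1-s)\le\frac\pi2\sqrt s$ on $[0,1]$,
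\[
\gamma_l-\tfrac13\gamma_l^{3/2}\le\gamma_{l+1}\le\gamma_l-\tfrac14\gamma_l^{3/2}.
\]
This proves \eqref{eq:near}. For $\rho=0$ it also gives $\gamma_{l+1}^{-1/2}\ge\gamma_l^{-1/2}+1/8$, and so $1-\kappa_L(0)\le64/L^2$.

By the Hermite expansion, $\kappa_L(\rho)=\sum_kp_k\rho^k$ with $p_k\ge0$ and $\sum_kp_k=1$. We have just seen that $\sum_{k\ge1}p_k\le64/L^2$. For $\rho\in[0,1)$,
\[
k\rho^{k-1}\le\sum_{j\ge0}\rho^j=\frac1{1-\rho},\qquad k(k-1)\rho^{k-2}\le2\sum_{j\ge0}(j+1)\rho^j=\frac2{(1-\rho)^2}.
\]
Therefore
\[
0\le\kappa_L'(\rho)\le\frac{64}{L^2(1-\rho)},\qquad 0\le\kappa_L''(\rho)\le\frac{128}{L^2(1-\rho)^2}.
\]
With $\alpha=\langle\vv,\hat\x\rangle$ and $\beta=\langle\vv,\hat\y\rangle$, differentiation gives
\[
\partial^{\x}_{\vv}\partial^{\y}_{\vv}K_L(\x,\y)=\alpha\beta\,\kappa_L(\rho)+(1-\rho\alpha\beta)\,\kappa_L'(\rho)+(\beta-\rho\alpha)(\alpha-\rho\beta)\,\kappa_L''(\rho).
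\]
Finally, $|\beta-\rho\alpha|\le\|\hat\y-\rho\hat\x\|\le\sqrt{2(1-\rho)}$, and the same bound holds for $|\alpha-\rho\beta|$. This proves \eqref{eq:far}.
\end{proof}

Next, we compare the empirical kernel with its limit. For fixed nonzero $\x,\y$, let $\theta_l$ be the angle between $\h_l(\x)$ and $\h_l(\y)$. The estimate below is of the same kind as those in \cite{DFS16}.

\begin{lemma}\label{lem:CK}
Let $1\le k\le L$ and $0<\eps\le1/(3k)$. With probability at least $1-6ke^{-cN\eps^2}$, for all $l\le k$, the vectors $\h_l(\x)$ and $\h_l(\y)$ are nonzero and
\[
|\cos\theta_l-\kappa_l(\cos\theta_0)|\le3l\eps,\qquad |\langle\h_l(\x),\h_l(\y)\rangle-K_l(\x,\y)|\le Cl\eps\|\x\|\|\y\|.
\]
\end{lemma}

\begin{proof}
Condition on the first $l$ layers, and suppose that $\h_l(\x),\h_l(\y)\neq0$. Each of the ratios
\[
\frac{\|\h_{l+1}(\x)\|^2}{\|\h_l(\x)\|^2},\qquad\frac{\|\h_{l+1}(\y)\|^2}{\|\h_l(\y)\|^2},\qquad\frac{\langle\h_{l+1}(\x),\h_{l+1}(\y)\rangle}{\|\h_l(\x)\|\|\h_l(\y)\|}
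\]
is an average of $N$ independent variables with sub-exponential norm at most $C$. The means are $1$, $1$ and $\kappa(\cos\theta_l)$. By Lemma \ref{lem:bern}, all three ratios are within $\eps$ of their means with probability at least $1-6e^{-cN\eps^2}$. In that case $|\cos\theta_{l+1}-\kappa(\cos\theta_l)|\le2\eps/(1-\eps)\le3\eps$. Since $\kappa$ is $1$-Lipschitz, these errors add up, which gives the first bound. Over $l$ layers the squared norms change by factors in $[(1-\eps)^l,(1+\eps)^l]$, and the second bound follows.
\end{proof}

The last two lemmas suffice in the ultra-wide regime. When $N$ is only of order $dL\lambda$, we can follow the limiting kernel through a small power of $L$ layers. A martingale argument shows that the remaining layers do not undo the separation created there. Set
\begin{equation}\label{eq:delta}
r_0:=1/40,\qquad\delta_0:=r_0/(2e).
\end{equation}

\begin{prop}\label{prop:sep}
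Let $\x,\y,\vv\in\Sp$ satisfy $|\langle\vv,\x\rangle|\le r_0$, $|\langle\vv,\y\rangle|\le r_0$ and $\delta_0L^{-1/6}\le\|\x-\y\|\le2r_0$. With probability at least $1-CLe^{-cN/L}$, all vectors $\h_l(\x),\h_l(\y)$ are nonzero, and
\[
\|J_L(\x)\vv\|\le2,\qquad\|J_L(\y)\vv\|\le2,\qquad\|J_L(\x)\vv-J_L(\y)\vv\|\ge c .
\]
\end{prop}

\begin{proof}
Write $\x_l=\h_l(\x)$, $\y_l=\h_l(\y)$, $\vu_l=J_l(\x)\vv$, $\vu_l'=J_l(\y)\vv$ and $\Delta_l=\|\vu_l-\vu_l'\|^2$. Let $\cF_l$ be generated by $W_1,\dots,W_l$. Let $\nu\le1/40$ be a small positive absolute constant.

\textbf{(1) Fluctuations.} Consider the seven processes
\[
\|\x_l\|^2,\quad\|\y_l\|^2,\quad\|\vu_l\|^2,\quad\|\vu_l'\|^2,\quad\langle\vu_l,\x_l\rangle,\quad\langle\vu'_l,\y_l\rangle,\quad\Delta_l .
\]
Let $\tau$ be the first time at which one of the first four leaves $[3/4,5/4]$, with $\tau=\infty$ if there is none. For any of the seven processes $(Z_l)$, put
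\[
\epsilon_{l+1}=\one\{l<\tau\}\big(Z_{l+1}-\E[Z_{l+1}\mid\cF_l]\big).
\]
On $\{l<\tau\}$ and given $\cF_l$, the variable $Z_{l+1}$ is an average of $N$ independent variables with sub-exponential norm at most $C$. By Lemma \ref{lem:bern}, $\E[e^{q\epsilon_{l+1}}\mid\cF_l]\le e^{Cq^2/N}$ for $|q|\le cN$. We iterate this bound and take $q=\pm c'\nu N/L$ in Markov's inequality. With probability at least $1-14Le^{-c\nu^2N/L}$, all seven processes then satisfy
\begin{equation}\label{eq:mart}
\max_{l\le L}|\epsilon_1+\dots+\epsilon_l|\le\nu .
\end{equation}
By the symmetry of the rows of $W_{l+1}$, the first six processes satisfy $\E[Z_{l+1}\mid\cF_l]=Z_l$ on $\{l<\tau\}$. Hence \eqref{eq:mart} implies that $\tau=\infty$ and that
\begin{equation}\label{eq:radial}
|\langle\vu_l,\hat\x_l\rangle|\le1/8,\qquad|\langle\vu'_l,\hat\y_l\rangle|\le1/8\qquad\text{for all }l\le L .
\end{equation}

\textbf{(2) Angles.} Let $\delta=\delta_0L^{-1/6}$ and $k=\lceil L^{1/6}\rceil\le L$. For $l<k$, the monotonicity of $\kappa_l$ and \eqref{eq:near} give
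\[
1-\kappa_l(\cos\theta_0)\ge1-\kappa_l(1-\delta^2/2)\ge\delta^2/4 .
\]
Apply Lemma \ref{lem:CK} with $\eps=\nu L^{-1/2}$. If $\nu\le\delta_0^2/24$, then $3l\eps\le3\nu L^{-1/3}\le\delta^2/8$ for $l<k$. So with probability at least $1-6Le^{-c\nu^2N/L}$, we have $\theta_l\ge\delta/2$ for all $l<k$, and
\begin{equation}\label{eq:sumtheta}
\sum_{l=0}^{k-1}\theta_l\ge\delta_0/2 .
\end{equation}
From now on we assume \eqref{eq:mart} and \eqref{eq:sumtheta}. Note that $\theta_l\le\pi/2$ for all $l$. For $l=0$ this follows from the hypothesis, and for $l\ge1$ the vectors $\x_l,\y_l$ have nonnegative entries.

\textbf{(3) Drift of $\Delta_l$.} Fix $l<L$ and drop this index from $\vu_l,\vu_l',\theta_l,\Delta_l$. Let $\vm$ and $\ve$ be the unit vectors along $\hat\x_l+\hat\y_l$ and $\hat\x_l-\hat\y_l$, with $\ve=0$ if $\theta=0$. For a standard Gaussian vector $\w$, polar coordinates in the plane of $\vm$ and $\ve$ give
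\begin{equation}\label{eq:Q}
Q:=2\,\E_{\w}\big[\one\{\w^\top\x_l>0,\ \w^\top\y_l>0\}\,\w\w^\top\big]=\Big(1-\frac\theta\pi\Big)\Id+\frac{\sin\theta}{\pi}\big(\vm\vm^\top-\ve\ve^\top\big).
\end{equation}
The smallest eigenvalue of $Q$ is at least $\frac12-\frac1\pi\ge\frac16$. Keeping only the neurons that are active at both inputs, we get
\begin{equation}\label{eq:drift1}
\E[\Delta_{l+1}\mid\cF_l]\ge(\vu-\vu')^\top Q(\vu-\vu')\ge\Delta/6 .
\end{equation}
The exact value of this conditional expectation is $\|\vu\|^2+\|\vu'\|^2-2\vu^\top Q\vu'$, that is,
\[
\E[\Delta_{l+1}\mid\cF_l]=\Delta+\frac{2\theta}{\pi}\langle\vu,\vu'\rangle-\frac{2\sin\theta}{\pi}\Big(\langle\vu,\vm\rangle\langle\vu',\vm\rangle-\langle\vu,\ve\rangle\langle\vu',\ve\rangle\Big).
\]
Suppose that $\Delta\le1/16$. Then $\langle\vu,\vu'\rangle\ge\frac34-\frac1{32}$ and $-\langle\vu,\ve\rangle\langle\vu',\ve\rangle\le\Delta/4\le\frac1{64}$. Since $\|\hat\x_l+\hat\y_l\|\ge\sqrt2$, the bounds \eqref{eq:radial} yield
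\[
|\langle\vu,\vm\rangle|\le\frac{|\langle\vu,\hat\x_l\rangle|+|\langle\vu',\hat\y_l\rangle|+\sqrt\Delta}{\sqrt2}\le\frac1{2\sqrt2},
\]
and likewise for $\vu'$. Consequently,
\begin{equation}\label{eq:drift2}
\E[\Delta_{l+1}\mid\cF_l]\ge\Delta_l+\frac2\pi\cdot\frac{37}{64}\,\theta_l\ge\Delta_l+\frac{\theta_l}{3}\qquad\text{whenever }\Delta_l\le\frac1{16}.
\end{equation}

\textbf{(4) Conclusion.} If $\Delta_l\le1/16$ for all $l<L$, then \eqref{eq:mart}, \eqref{eq:sumtheta} and \eqref{eq:drift2} give $\Delta_L\ge\delta_0/6-\nu$. Otherwise, let $l<L$ be the last index with $\Delta_l>1/16$. Using \eqref{eq:drift1} at this index and \eqref{eq:drift2} at the later ones, we get $\Delta_L\ge1/96-2\nu$. The choice $\nu=\delta_0^2/24$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:order} and Theorem \ref{thm:sharp}}\label{sec:proofs}

Throughout this section, $\vv\in\Sp$ is the vector in \eqref{eq:sandwich}, and $\x_*$ is a unit vector orthogonal to $\vv$. We write $\E_{\va}$ for the expectation over the output weights alone. We treat the ultra-wide regime first.

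\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textbf{(1) Upper bound.} By Lemma \ref{lem:lip}, $\Lip(f)\le\sup_{\q\in\cT}\langle\va,\q\rangle$, unless $\cR$ is empty and $f$ is constant. Fix hidden layers in $\cE$ for which the conclusion of Lemma \ref{lem:entropy} holds, and let $j_0=\lceil\log_2\lambda\rceil$. Write $\q\in\cT$ as
\[
\q=\pi_{j_0}(\q)+\sum_{j>j_0}\big(\pi_j(\q)-\pi_{j-1}(\q)\big),
\]
where $\pi_j(\q)$ is a closest point of $\cT_j$. The $j$-th difference has norm at most $C2^{-j}$ and takes at most $e^{2m_j}$ values. By Lemma \ref{lem:gauss}(1),
\[
\E_{\va}\sup_{\q\in\cT}\langle\va,\q\rangle\le\Big(1+\frac1L\Big)\sqrt{2m_{j_0}}+C\sum_{j>j_0}2^{-j}\sqrt{m_j}.
\]
Since $2^{-j_0}\le1/\lambda$, the sum is at most $C\sqrt{d+t}$. Since $\log\lambda\le\sqrt{\log L}$ and $d_*\ge d/2$,
\[
\sqrt{2m_{j_0}}\le\sqrt{2t}+\Big(2d_*\log L+Cd\big(1+\sqrt{\log L}\big)\Big)^{1/2}\le\sqrt{2d_*\log L}+C\sqrt{d+t}.
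\]
The factor $1+1/L$ adds at most $C\sqrt{d+t}$. Vectors in $\cT$ have norm at most $2$, so Gaussian concentration in $\va$ shows that, for every $t>0$,
\begin{equation}\label{eq:upper}
\P\Big(\cE\cap\Big\{\Lip(f)>\sqrt{2d_*\log L}+C\sqrt{d+t}\Big\}\Big)\le3e^{-t}.
\end{equation}
As $\P(\cE^c)\le2e^{-T}$ and $T\ge d\lambda$, the upper bound in \eqref{eq:sharp} follows from \eqref{eq:sandwich}.

\textbf{(2) Lower bound.} By \eqref{eq:sandwich}, it suffices to bound $\Lambda_{\vv}(f)$ from below for a bias-free network. We may assume that $L$ exceeds a large absolute constant, since otherwise the left-hand side of \eqref{eq:sharp} is negative for a suitable $C$. Set
\[
r=\frac1\lambda,\qquad\delta=\frac\lambda L,\qquad s=\frac1{\lambda L}.
\]
By Lemma \ref{lem:net}, there is a $\delta$-separated set $\cX\subset\Sp$ within distance $r$ of $\x_*$ such that
\[
\big(L/(2\lambda^2)\big)^{d-1}\le|\cX|\le(12L)^{d}.
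\]
For $\x\in\cX$, define $\q_{\x}=(\h_L(\x+s\vv)-\h_L(\x))/s$. Then $\Lambda_{\vv}(f)\ge\max_{\x\in\cX}\langle\va,\q_{\x}\rangle$. The infinite-width counterpart of $\langle\q_{\x},\q_{\y}\rangle$ is
\[
G_{\x\y}:=s^{-2}\big(K_L(\x+s\vv,\y+s\vv)-K_L(\x+s\vv,\y)-K_L(\x,\y+s\vv)+K_L(\x,\y)\big).
\]

We claim that $G$ is entrywise close to the identity. For $0\le s'\le s$, the direction of $\x+s'\vv$ is within $2s$ of $\x$. If $\x\ne\y$, then $G_{\x\y}$ is the average of $\partial^{\x}_{\vv}\partial^{\y}_{\vv}K_L$ over the pairs $(\x+s'\vv,\y+s''\vv)$ with $s',s''\in[0,s]$. The two directions in such a pair are at distance between $\delta/2$ and $1$, and their inner products with $\vv$ are at most $2/\lambda$ in absolute value. So \eqref{eq:far} gives $|G_{\x\y}|\le C/\lambda^2$. On the diagonal, let $\rho\ge1-2s^2$ be the cosine of the angle between $\x$ and $\x+s\vv$. Then
\[
s^2G_{\x\x}=s^2-2\|\x+s\vv\|\,(\kappa_L(\rho)-\rho),
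\]
and \eqref{eq:near} gives $|G_{\x\x}-1|\le CLs=C/\lambda$.

Now apply Lemma \ref{lem:CK} with $k=L$ and $\eps=(L\lambda)^{-3}$ to all pairs of points in $\cX\cup(\cX+s\vv)$. We have $N\eps^2\ge C_0dL/\lambda^6\ge cC_0d\lambda$, so for large $C_0$ the total failure probability is at most $e^{-d\lambda}$. Outside this event, $|\langle\q_{\x},\q_{\y}\rangle-G_{\x\y}|\le CL\eps/s^2=C/\lambda$ for all $\x,\y\in\cX$. Hence
\[
\|\q_{\x}\|\le2,\qquad\|\q_{\x}-\q_{\y}\|^2\ge2(1-C/\lambda)\quad\text{for }\x\ne\y .
\]
By Lemma \ref{lem:gauss}(2),
\[
\E_{\va}\max_{\x\in\cX}\langle\va,\q_{\x}\rangle\ge\Big(1-\frac C\lambda\Big)\Big(\sqrt{2(d-1)\log\big(L/(2\lambda^2)\big)}-C\Big)\ge\sqrt{2(d-1)\log L}-C\sqrt d .
\]
Gaussian concentration in $\va$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:bias}
The value $d_*=d$ cannot be lowered for general biases. Let $\vb_1$ have independent $\N(0,2/N)$ entries, and let the other biases vanish. Then $f(\x)=\tilde f(\x,1)$ for a bias-free network $\tilde f$ on $\R^{d+1}$. Run part (2) of the proof for $\tilde f$, with direction $(\vv,0)$ and with the last basis vector as $\x_*$. The two points in each difference quotient have the same positive last coordinate. By homogeneity, dividing both by this coordinate leaves the quotient unchanged. Hence $\Lambda_{\vv}(f)\ge\sqrt{2d\log L}-C\sqrt{d+t}$ with probability at least $1-Ce^{-t}$.
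\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:order}]
\textbf{(1) Upper bound.} The ratio $H/N$ decreases in $N$, so $N\ge dL\lambda$ implies $LH/N\le C$. Also $L/N\le1$. By Theorem \ref{thm:general}, for every $t>0$,
\begin{equation}\label{eq:crude}
\P\Big(\Lip(f)>C\sqrt{H+t}\,e^{C\sqrt{Lt/N}}\Big)\le2e^{-t},\qquad\text{and therefore}\quad\E\Lip(f)^2\le CH .
\end{equation}
If $N<C_0dL^7$, then $H\le Cd\lambda$. In this case \eqref{eq:crude} gives the bound in expectation, and with $t=d\lambda$ it gives the bound in probability.

If $N\ge C_0dL^7$, the bound in probability follows from Theorem \ref{thm:sharp} with $t=d\lambda$. Integrating \eqref{eq:upper} gives $\E[\Lip(f)\one_{\cE}]\le C\sqrt{d\lambda}$. By \eqref{eq:crude} and the Cauchy--Schwarz inequality, $\E[\Lip(f)\one_{\cE^c}]\le C\sqrt{He^{-T}}\le C$, because $H\le CT$. In both cases we conclude by \eqref{eq:sandwich}.

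\textbf{(2) Lower bound.} Again it suffices to consider $\Lambda_{\vv}(f)$ for a bias-free network. Recall \eqref{eq:delta}. By Lemma \ref{lem:net}, there is a $\delta_0L^{-1/6}$-separated set $\cX\subset\Sp$ within distance $r_0$ of $\x_*$ such that
\[
\frac{d\lambda}{12}\le(d-1)\log(eL^{1/6})\le\log|\cX|\le Cd\lambda .
\]
Every pair of distinct points of $\cX$ satisfies the hypotheses of Proposition \ref{prop:sep}. Since $N/L\ge C_0d\lambda$, its conclusion holds for all pairs with probability at least $1-e^{-d\lambda}\ge1/2$.

On this event no $\h_l$ vanishes on $\cX$, so almost surely no pre-activation vanishes there. Thus $f$ is differentiable at each point of $\cX$, and
\[
\Lambda_{\vv}(f)\ge\max_{\x\in\cX}\langle\va,J_L(\x)\vv\rangle .
\]
The vectors $J_L(\x)\vv$ are $c$-separated and have norm at most $2$. By Lemma \ref{lem:gauss}(2), the maximum has conditional expectation at least $c\sqrt{d\lambda}$. By Lemma \ref{lem:gauss}(1), it is at least half of this value with conditional probability at least $1-e^{-cd\lambda}$. This proves the lower bound, both in probability and in expectation.
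\end{proof}

\appendix

\section{Auxiliary lemmas}\label{app}

\begin{lemma}[Cells of an arrangement; see \cite{Cov65}]\label{lem:arr}
For affine functions $\varphi_1,\dots,\varphi_M$ on $\R^m$, the vector $(\one\{\varphi_i(\x)>0\})_{i\le M}$ takes at most $\sum_{i=0}^m\binom Mi$ values. This sum is at most $(e+eM/m)^m$, and at most $(eM/m)^m$ if $M\ge m$.
\end{lemma}

\begin{lemma}[Bernstein's inequality; Sections 2.7 and 2.8 in \cite{Ver18}]\label{lem:bern}
Let $Z$ be the average of $M$ independent centered variables whose sub-exponential norms are bounded by an absolute constant. Then $\E e^{qZ}\le e^{Cq^2/M}$ for $|q|\le cM$, and $\P(Z>s)\le\exp(-cM\min\{s^2,s\})$ for $s>0$.
\end{lemma}

\begin{lemma}[Gaussian processes; see \cite{Ver18,BLM13}]\label{lem:gauss}
Let $\va$ be a standard Gaussian vector in $\R^N$. Let $\mathcal Q\subset\R^N$ be a nonempty set of vectors of norm at most $r$, and put $Z=\sup_{\q\in\mathcal Q}\langle\va,\q\rangle$.
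\begin{enumerate}
\item Each of the events $\pm(Z-\E Z)>r\sqrt{2t}$ has probability at most $e^{-t}$. If $\mathcal Q$ is finite, then $\E Z\le r\sqrt{2\log|\mathcal Q|}$.
\item If $\mathcal Q$ is finite and $\|\q-\q'\|^2\ge2s^2$ for all distinct $\q,\q'\in\mathcal Q$, then
\[
\E Z\ge s\max\big\{c\sqrt{\log|\mathcal Q|},\ \sqrt{2\log|\mathcal Q|}-C\big\}.
\]
\item A $k\times m$ matrix with independent standard Gaussian entries has norm at most $\sqrt k+\sqrt m+\sqrt{2t}$ with probability at least $1-e^{-t}$.
\end{enumerate}
\end{lemma}

Part (2) is the Sudakov--Fernique comparison with independent $\N(0,s^2)$ variables.

\begin{lemma}[Uniform law of large numbers; see \cite{BLM13}]\label{lem:vc}
Let $Z_1,\dots,Z_N$ be independent random points, not necessarily identically distributed. Let $\mathcal C$ be a class of sets that cuts out at most $M$ subsets of any $N$ points, and for which the supremum below is measurable. With probability at least $1-e^{-t}$,
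\[
\sup_{A\in\mathcal C}\Big|\sum_{i=1}^N\big(\one\{Z_i\in A\}-\P(Z_i\in A)\big)\Big|\le C\sqrt{N(\log(2M)+t)}.
\]
\end{lemma}

\begin{proof}
Symmetrization and the maximal inequality for $2M$ Rademacher sums bound the expectation by $2\sqrt{2N\log(2M)}$. Changing one point changes the supremum by at most one, so the bounded differences inequality applies.
\end{proof}

\begin{lemma}\label{lem:net}
Let $0<\delta,r\le1$. Every $\delta$-separated subset of $\Sp$ has at most $(12/\delta)^{d-1}$ points, and so $\Sp$ has a $\delta$-net of at most this size. For every $\x_*\in\Sp$, there is a $\delta$-separated subset of $\Sp$ within distance $r$ of $\x_*$ that has at least $(r/(2\delta))^{d-1}$ points.
\end{lemma}

\begin{proof}
The open balls of radius $\delta/2$ around a separated set are disjoint and lie in the shell with radii $1\pm\delta/2$. Comparing volumes bounds their number by $2d(1+2/\delta)^{d-1}\le(12/\delta)^{d-1}$.

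For the second claim, take a maximal $\delta$-separated subset of the ball of radius $r/2$ in $\x_*^\perp$. It is a $\delta$-net of that ball, so it has at least $(r/(2\delta))^{d-1}$ points. The map $\y\mapsto\y+\sqrt{1-\|\y\|^2}\,\x_*$ does not decrease distances, and it sends the ball into the part of $\Sp$ within distance $r$ of $\x_*$.
\end{proof}

\end{document}
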